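\documentclass[11pt]{article}
\usepackage[a4paper,centering,vscale=0.75,hscale=0.7]{geometry}
\usepackage{mathtools}
\usepackage{amsthm,amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\dom}{\mathsf{D}}
\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\erre}{\mathbb{R}}
\newcommand{\embed}{\hookrightarrow}
\newcommand{\wto}{\rightharpoonup}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}

\numberwithin{equation}{section}

\title{A short proof of well-posedness\\
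  for dissipative SPDEs with singular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Marinelli and Scarpa on
  semilinear stochastic evolution equations with multiplicative Wiener
  noise, whose drift contains an everywhere defined maximal monotone
  graph of arbitrary growth. The solution is obtained from a single
  weak limit of Yosida approximations, and one energy identity
  identifies both the drift and the diffusion. The proof involves no
  pathwise construction, strong compactness, auxiliary equation with
  additive noise, or fixed point. It also yields strongly continuous
  paths, and it does without two of the original hypotheses:
  compactness of the embedding of the energy space and
  ultracontractivity of the resolvent.
\end{abstract}


\section{Introduction}
\label{sec:intro}
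The purpose of this note is to give a direct proof of the
well-posedness in $H=L^2(D)$, where $D\subset\erre^n$ is a bounded
domain, of the equation
\begin{equation}
  \label{eq:0}
  dX(t) + AX(t)\,dt + \beta(X(t))\,dt \ni B(t,X(t))\,dW(t),
  \qquad X(0)=X_0.
\end{equation}
Here $A:V\to V^*$ is a coercive linear operator with sub-Markovian
resolvent, $B$ is Lipschitz continuous, and $\beta=\partial j$ for an
even convex function $j$ that is finite on $\erre$. The growth of
$\beta$ is unrestricted, so the nonlinear term can only be expected to
lie in $L^1(D)$. This puts \eqref{eq:0} outside the variational theory
of Pardoux \cite{Pard} and Krylov and Rozovski\u{\i} \cite{KR}.

Well-posedness was proved by Marinelli and Scarpa
\cite[Theorem~2.2]{MS}, following work of Barbu \cite{Barbu} on
additive noise and of Barbu, Da Prato and R\"ockner \cite{BDPR} on
porous media. Their proof has three stages. For smooth additive noise
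a solution is built for each fixed $\omega$ by Simon's compactness
criterion, and its measurability is recovered afterwards. A second
approximation gives general additive noise, and a fixed point gives
multiplicative noise. The sequel \cite{MS:ref} takes this theorem as
its starting point and proves an It\^o formula and strong continuity
of paths. Pathwise constructions are also used for related equations
in \cite{MS:note} and in the recent note \cite{Mar}.

The work closest to ours in method is \cite{MS:div}, on equations with
drift $-\operatorname{div}\gamma(\nabla u)$. There Marinelli and
Scarpa use only estimates in expectation, and identify the weak limit
of the nonlinear term through an energy identity. That argument does
not give the bound on $\E\sup_t\norm{u(t)}^2$ or the regularity of
paths, both of which are part of the theorem in \cite{MS}. It also
still passes through additive noise and a fixed point: the closing
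remark of \cite{MS:div} points to the difficulty of taking the limit
in a multiplicative stochastic integral.

Two observations remove these obstacles. First, the regularization
that proves the energy identity produces a Cauchy sequence in
$L^2(\Omega;C([0,T];H))$. Hence a weak limit, known at first only to
be square integrable, automatically has continuous paths. Second, with
a suitable weight in time, comparing the energies of the
approximations with that of their weak limit $(X,\xi,G)$ gives
\[
  \E\int_0^T w\,\Bigl( \norm{G-B(\cdot,X)}_{\cL^2}^2
  + 2\int_D \bigl( j(X)+j^*(\xi)-\xi X \bigr) \Bigr)\,dt \leq 0.
\]
Both terms are nonnegative, so $G=B(\cdot,X)$ and $\xi\in\beta(X)$.
Moreover, we regularize with sub-Markovian operators of finite rank.
The energy identity then rests on the finite-dimensional It\^o
formula, and ultracontractivity is not needed.

The theorem is stated in Section~\ref{sec:results}.
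Section~\ref{sec:prelim} recalls some textbook facts and proves two
short lemmas. The energy identity is established in
Section~\ref{sec:energy}, and the theorem in Section~\ref{sec:pf}.

No result of the papers on singular drift cited above is used, but
several ideas are borrowed. Weak compactness in $L^1$ for monotone
graphs goes back to Br\'ezis \cite{Bre} and is used in
\cite{Barbu,BDPR,MS}. The control of products of regularized functions
by the inequalities of Young and Jensen (cf.~\cite{Haa}) and Vitali's
theorem is taken from \cite{MS}, as is its application to half the
difference of two solutions. Proposition~\ref{prop:en} is a variant of
the energy identities in \cite{MS:div,MS:ref}, which assume a bound on
the process that is uniform in time; see also \cite{Kry} for a proof
of the classical It\^o formula by resolvents. Finally, identifying
drift and diffusion together is the monotonicity method of
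\cite{KR,Pard}, with the equality case of Young's inequality in place
of hemicontinuity.


\section{Main result}
\label{sec:results}

\subsection{Notation}
We write $L^p:=L^p(D)$ and $H:=L^2$. The norm of $H$ is
$\norm{\cdot}$, and $\ip{\cdot}{\cdot}$ stands for its scalar product
and for the dualities extending it. The filtered probability space
$(\Omega,\cF,(\cF_t)_{t\in[0,T]},\P)$ satisfies the usual conditions
and carries a cylindrical Wiener process $W$ on a separable Hilbert
space $U$. The space of Hilbert-Schmidt operators from $U$ to $H$ is
$\cL^2$, and $G\cdot W$ is the stochastic integral of $G$. The sets
\[
  \Omega_T:=\Omega\times(0,T), \qquad Q:=\Omega_T\times D
\]
carry the product measures. For a separable Banach space $E$, we
denote by $\bL^p(E)$ the closed subspace of $L^p(\Omega_T;E)$ formed
by the classes of progressively measurable processes (equivalently, of
measurable adapted ones). In particular, $\bL^1(L^1)$ is a closed
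subspace of $L^1(Q)$. Finally, $\bS^2$ is the Banach space of adapted
processes $u$ with continuous paths in $H$ and finite norm
$(\E\sup_{t\leq T}\norm{u(t)}^2)^{1/2}$.

\subsection{Assumptions}
An operator $S\in\cL(L^1)$ is \emph{sub-Markovian} if $0\leq f\leq1$
implies $0\leq Sf\leq1$. By scaling and density, such an operator
preserves positivity.
\smallskip\par\noindent
\textbf{Assumption A.} The Hilbert space $V$ is densely and
continuously embedded in $H$ (hence separable), so that
$V\embed H\embed V^*$. The operator $A\in\cL(V,V^*)$ is such that
\begin{itemize}
\item[(i)] $\ip{Av}{v}\geq C\norm{v}_V^2$ for all $v\in V$, with $C>0$;
\item[(ii)] its restriction $A_2$ to $\{v\in V:\,Av\in H\}$ has an
  $m$-accretive extension $A_1$ in $L^1$;
\item[(iii)] the contractions $(I+\lambda A_1)^{-1}$, $\lambda>0$, of
  $L^1$ are sub-Markovian.
\end{itemize}
\textbf{Assumption B.} The maximal monotone graph $\beta$ is the
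subdifferential of an even convex function $j:\erre\to[0,\infty)$ with
$j(0)=0$. Thus $\dom(\beta)=\erre$ and $0\in\beta(0)$.
\medskip\par\noindent
\textbf{Assumption C.} The map $B:\Omega\times[0,T]\times H\to\cL^2$
is progressively measurable for each fixed value of the last argument,
and, for all $\omega$, $t$, $x$, $y$,
\[
  \norm{B(\omega,t,x)-B(\omega,t,y)}_{\cL^2}\leq L_B\norm{x-y},
  \qquad
  \norm{B(\omega,t,x)}_{\cL^2}\leq N_B(1+\norm{x}).
\]

\subsection{The well-posedness result}
Let $Z:=V\cap L^\infty$, with the sum of the two norms. By
Lemma~\ref{lm:res} below, $V^*$ and $L^1$ are both embedded in $Z^*$,
where their sum and intersection are taken. The notion of solution and
the class $\cJ$ are those of \cite{MS}.

\begin{defi}
  A \emph{strong solution} to \eqref{eq:0} is a pair $(X,\xi)$ of
  measurable adapted processes, with values in $H$ and $L^1$
  respectively, such that almost surely $X\in L^1(0,T;V)$,
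  $B(\cdot,X)\in L^2(0,T;\cL^2)$, $\xi\in L^1(0,T;L^1)$,
  $\xi\in\beta(X)$ a.e.\ in $(0,T)\times D$, and
  \begin{equation}
    \label{eq:sol}
    X(t)+\int_0^t AX(s)\,ds+\int_0^t\xi(s)\,ds
    = X_0+\int_0^t B(s,X(s))\,dW(s)
  \end{equation}
  in $L^1\cap V^*$ for all $t\in[0,T]$. The pair belongs to $\cJ$ if
  \[
    X\in L^2(\Omega;L^\infty(0,T;H))\cap\bL^2(V), \qquad
    \xi\in L^1(Q), \qquad j(X)+j^*(\xi)\in L^1(Q),
  \]
  where $j^*$ is the convex conjugate of $j$.
\end{defi}
It suffices to check \eqref{eq:sol} in $Z^*$, since each integral on
the left then belongs, by difference, to both $L^1$ and $V^*$.

\begin{thm}
  \label{th:main}
  Under Assumptions A, B and C, for every
  $X_0\in L^2(\Omega,\cF_0;H)$ equation \eqref{eq:0} has exactly one
  strong solution $(X,\xi)$ in $\cJ$. The paths of $X$ are continuous
  in $H$, and the map $X_0\mapsto X$ is Lipschitz continuous from
  $L^2(\Omega,\cF_0;H)$ to $\bS^2\cap\bL^2(V)$.
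\end{thm}

\begin{rmk}
  This contains \cite[Theorem~2.2]{MS}, which asserts weak continuity
  of paths and assumes in addition that $V\embed H$ is compact and
  that $(I+A_1)^{-m}\in\cL(L^1,L^\infty)$ for some $m$. In that
  setting \eqref{eq:sol} is tested against $\dom(A_2^m)\subset Z$,
  which is equivalent to testing against $Z$. Indeed, for
  $\varphi\in Z$ the functions $(I+A/k)^{-m}\varphi\in\dom(A_2^m)$ are
  bounded in $L^\infty$ and converge to $\varphi$ in $V$ as
  $k\to\infty$, by Lemma~\ref{lm:res}.
\end{rmk}


\section{Preliminaries}
\label{sec:prelim}

\subsection{Convex analysis}
\label{ssec:cvx}
Like $j$, the conjugate $j^*:\erre\to[0,\infty]$ is even, convex and
lower semicontinuous. We use the following standard facts (see
\cite{Bmax}). Young's inequality states that
\begin{equation}
  \label{eq:Y}
  rs\leq j(r)+j^*(s),
  \qquad\text{with equality if and only if } s\in\beta(r).
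\end{equation}
The Yosida approximation
$\beta_\lambda:=\lambda^{-1}(I-(I+\lambda\beta)^{-1})$, $\lambda>0$,
is nondecreasing and Lipschitz continuous, vanishes at zero, and
satisfies $\beta_\lambda(r)\in\beta(r-\lambda\beta_\lambda(r))$. Hence
\begin{equation}
  \label{eq:Yos}
  j\bigl(r-\lambda\beta_\lambda(r)\bigr)+j^*\bigl(\beta_\lambda(r)\bigr)
  = \bigl(r-\lambda\beta_\lambda(r)\bigr)\beta_\lambda(r)
  \leq r\beta_\lambda(r).
\end{equation}
We also need two properties of convex integrals.
\begin{itemize}
\item[(a)] If $\sup_k\int_Q j^*(f_k)<\infty$, then a subsequence of
  $(f_k)$ converges weakly in $L^1(Q)$. Indeed,
  $\abs{f_k}\leq(j(r)+j^*(f_k))/r$ for every $r>0$, so $(f_k)$ is
  uniformly integrable and the Dunford-Pettis theorem applies.
\item[(b)] For $0\leq w\in L^\infty(Q)$, the functionals
  $f\mapsto\int_Q wj(f)$ and $f\mapsto\int_Q wj^*(f)$ are weakly lower
  semicontinuous on $L^1(Q)$, being convex and, by Fatou's lemma,
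  lower semicontinuous.
\end{itemize}

\subsection{Equations with Lipschitz coefficients}
\label{ssec:Lip}
The only existence result we use is the Lipschitz case of the
classical variational theory (see \cite{KR,Pard} or
\cite[Theorems~4.2.4 and~4.2.5]{LiuRo}). Let $F:V\to V^*$ be monotone
and Lipschitz continuous, with $\ip{Fv}{v}\geq C\norm{v}_V^2$, let $B$
satisfy Assumption~C, and let $u_0\in L^2(\Omega,\cF_0;H)$. Then there
is a unique $u\in\bS^2\cap\bL^2(V)$ with
$u+\int_0^\cdot Fu\,ds=u_0+B(\cdot,u)\cdot W$ in $V^*$, and for all
$t\in[0,T]$
\[
  \E\norm{u(t)}^2+2\E\int_0^t\ip{Fu}{u}\,ds
  = \E\norm{u_0}^2+\E\int_0^t\norm{B(s,u)}_{\cL^2}^2\,ds.
\]

\subsection{Sub-Markovian operators}
For $k\in\mathbb{N}$, let $R_k:=(I+A/k)^{-1}\in\cL(V^*,V)$, which
exists by the Lax-Milgram theorem, and
$\tilde R_k:=(I+A_1/k)^{-1}\in\cL(L^1)$. These operators agree on $H$
by (ii), and are contractions of $H$ by (i).

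\begin{lemma}
  \label{lm:res}
  If $f\in L^1$ and $g\in V^*$ define the same functional on $Z$, then
  $\tilde R_kf=R_kg$. In particular, $L^1$ and $V^*$ are embedded in
  $Z^*$, and both resolvents may be denoted by $R_k$. Moreover,
  $R_k\to I$ strongly in each of the spaces $V$, $V^*$, $H$, $L^1$.
\end{lemma}
\begin{proof}
  Given $\psi\in L^\infty$, let $\varphi\in V$ represent the
  functional $\ip{R_k\,\cdot}{\psi}$ on $V^*$. For $h\in H$,
  \[
    \abs{\ip{h}{\varphi}}=\abs{\ip{\tilde R_kh}{\psi}}
    \leq\norm{h}_{L^1}\norm{\psi}_{L^\infty}.
  \]
  Thus $\varphi\in Z$ and, by density of $H$ in $L^1$,
  $\ip{\tilde R_kf}{\psi}=\ip{f}{\varphi}=\ip{g}{\varphi}
  =\ip{R_kg}{\psi}$. This proves the first claim. The embeddings
  follow on taking $g=0$ or $f=0$, since resolvents are injective.

  For $v\in V$, the difference $d_k:=v-R_kv$ satisfies
  $kd_k+Ad_k=Av$, whence
  \[
    k\norm{d_k}^2+C\norm{d_k}_V^2\leq\ip{Av}{d_k}.
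  \]
  So $(d_k)$ is bounded in $V$ and tends to zero in $H$, hence weakly
  in $V$. The same inequality then gives $d_k\to0$ in $V$. Convergence
  in $V^*$ follows because $A:V\to V^*$ is onto and $R_kA=AR_k$.
  Convergence in $H$ and $L^1$ follows by density and contractivity.
\end{proof}

\begin{lemma}
  \label{lm:Young}
  Let $S$, $S'\in\cL(L^1)$ be sub-Markovian. If $f$, $g$, $j(f)$,
  $j^*(g)\in L^1$, then
  \[
    \abs{(Sf)(S'g)}\leq Sj(f)+S'j^*(g) \qquad\text{a.e.\ in } D.
  \]
\end{lemma}
\begin{proof}
  Let $s\in\beta(r)$. Apply $S$ to the inequality
  $sf\leq j(f)+j^*(s)$ and $S'$ to $rg\leq j^*(g)+j(r)$, and add. The
  constants $j(r)$ and $j^*(s)$ are nonnegative with sum $rs$, so
  \[
    s\,Sf+r\,S'g-rs\leq Sj(f)+S'j^*(g).
  \]
  Outside a single null set this holds for all $(r,s)$ in a countable
  dense subset of the graph $\beta$, hence for all $(r,s)\in\beta$. At
  a point $x$ outside that set, choose $r=Sf(x)$ and any
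  $s\in\beta(r)$: the left-hand side becomes $Sf(x)\,S'g(x)$. As $j$
  is even, the same bound holds with $-f$ in place of $f$.
\end{proof}


\section{An energy identity}
\label{sec:energy}
The following statement will give existence, uniqueness and
continuity of paths.

\begin{prop}
  \label{prop:en}
  Let $Y_0\in L^2(\Omega,\cF_0;H)$, $Y\in\bL^2(V)$,
  $\zeta\in\bL^1(L^1)$ and $G\in\bL^2(\cL^2)$. Assume that
  $j(Y)+j^*(\zeta)\in L^1(Q)$ and that, a.e.\ in $\Omega_T$,
  \begin{equation}
    \label{eq:lin}
    Y+\int_0^\cdot(AY+\zeta)\,ds=Y_0+G\cdot W \qquad\text{in } Z^*.
  \end{equation}
  Then $p:=\ip{AY}{Y}+\int_D\zeta Y$ belongs to $L^1(\Omega_T)$, and
  $Y$ agrees a.e.\ with a process in $\bS^2$. This version satisfies
  \eqref{eq:lin} on the whole of $[0,T]$ almost surely, and
  \begin{gather}
    \label{eq:en}
    \E\norm{Y(t)}^2+2\E\int_0^t p\,ds
    =\E\norm{Y_0}^2+\E\int_0^t\norm{G}_{\cL^2}^2\,ds
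    \qquad\forall t\in[0,T],\\
    \label{eq:max}
    \E\sup_{t\leq T}\norm{Y(t)}^2
    \leq N\Bigl(\E\norm{Y_0}^2
    +\E\int_0^T\bigl(p^-+\norm{G}_{\cL^2}^2\bigr)\,ds\Bigr),
  \end{gather}
  where $p^-$ is the negative part of $p$ and $N$ is an absolute
  constant.
\end{prop}
\begin{proof}
  The function $p$ is integrable because
  $\abs{\zeta Y}\leq j(Y)+j^*(\zeta)$. We check \eqref{eq:en} and
  \eqref{eq:max} in finite dimensions and then approximate.
  \smallskip\par\noindent
  \textsc{Step 1.} Let $u=u_0-\int_0^\cdot F\,ds+K\cdot W$ be an It\^o
  process in a finite-dimensional subspace of $H$, with
  $u_0\in L^2(\Omega,\cF_0;H)$, $K\in\bL^2(\cL^2)$ and
  $\ip{F}{u}\in L^1(\Omega_T)$. We claim that \eqref{eq:en} and
  \eqref{eq:max} hold with $(u,u_0,\ip{F}{u},K)$ in place of
  $(Y,Y_0,p,G)$. By It\^o's formula,
  \[
    \norm{u}^2+2\int_0^\cdot\ip{F}{u}\,ds
    =\norm{u_0}^2+\int_0^\cdot\norm{K}_{\cL^2}^2\,ds+M,
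    \qquad M:=2\int_0^\cdot\ip{u}{K\,dW}.
  \]
  For $\tau:=\inf\{t:\norm{u(t)}\geq a\}\wedge T$, Davis' inequality
  gives
  \[
    \E\sup_{t\leq\tau}\abs{M(t)}
    \leq\frac12\E\sup_{t\leq\tau}\norm{u(t)}^2
    +N'\E\int_0^T\norm{K}_{\cL^2}^2\,ds<\infty,
  \]
  with $N'$ an absolute constant. Take the supremum over $[0,\tau]$
  and the expectation in It\^o's formula, absorb the term with the
  factor $1/2$, and let $a\to\infty$. This gives \eqref{eq:max}. It
  follows that $\sup_t\abs{M(t)}$ is integrable, so $M$ is a
  martingale and \eqref{eq:en} holds.
  \smallskip\par\noindent
  \textsc{Step 2.} The dyadic cubes of side $2^{-i}$ cut $D$ into
  finitely many cells. Let $P_i$ replace a function by its mean value
  on each cell of positive measure. The operators $P_i$ have finite
  rank, are sub-Markovian, and are contractions converging strongly to
  $I$ in both $L^1$ and $H$. For fixed $k$, therefore,
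  $R_kP_iR_k\to R_k^2$ strongly in $\cL(V^*,V)$ as $i\to\infty$. By
  dominated convergence we can choose $i(k)\geq k$ such that
  $S_k:=R_kP_{i(k)}R_k$ satisfies
  \[
    \norm{(S_k-R_k^2)Y}_{\bL^2(V)}
    +\norm{(S_k-R_k^2)AY}_{\bL^2(V^*)}\leq1/k.
  \]
  Each $S_k$ is sub-Markovian and of finite rank. By
  Lemma~\ref{lm:res}, it is well defined on $V^*+L^1$, one has
  $S_k\to I$ strongly in $L^1$ and in $H$, and
  \begin{equation}
    \label{eq:cvg}
    S_kY\to Y\quad\text{in }\bL^2(V), \qquad
    S_kAY\to AY\quad\text{in }\bL^2(V^*).
  \end{equation}
  Dominated convergence also gives $S_kY_0\to Y_0$ in $L^2(\Omega;H)$,
  $S_kG\to G$ in $\bL^2(\cL^2)$, and $S_kf\to f$ in $L^1(Q)$ for every
  $f\in L^1(Q)$. In particular, $(S_k\zeta)(S_lY)\to\zeta Y$ in
  measure on $Q$ as $k,l\to\infty$. By Lemma~\ref{lm:Young},
  \[
    \abs{(S_k\zeta)(S_lY)}\leq S_lj(Y)+S_kj^*(\zeta),
  \]
  and the right-hand side converges in $L^1(Q)$. Vitali's theorem thus
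  yields
  \begin{equation}
    \label{eq:prod}
    (S_k\zeta)(S_lY)\to\zeta Y
    \quad\text{in } L^1(Q) \quad\text{as } k,l\to\infty.
  \end{equation}
  \textsc{Step 3.} Applying $S_k$ to \eqref{eq:lin} shows that $S_kY$
  agrees a.e.\ with the finite-dimensional It\^o process
  \[
    u_k:=S_kY_0-\int_0^\cdot F_k\,ds+(S_kG)\cdot W,
    \qquad F_k:=S_kAY+S_k\zeta.
  \]
  By Step~2, the functions
  $\ip{F_k}{u_l}=\ip{S_kAY}{S_lY}+\int_D(S_k\zeta)(S_lY)$ belong to
  $L^1(\Omega_T)$, and by \eqref{eq:cvg} and \eqref{eq:prod} they
  converge there to $p$ as $k,l\to\infty$. Expanding the product,
  \[
    \ip{F_k-F_l}{u_k-u_l}\to p-p-p+p=0
    \quad\text{in } L^1(\Omega_T).
  \]
  Hence \eqref{eq:max}, applied to $u_k-u_l$, shows that $(u_k)$ is a
  Cauchy sequence in $\bS^2$. Its limit agrees a.e.\ with $Y$, and
  \eqref{eq:en} and \eqref{eq:max} pass from $u_k$ to the limit. For
  this version both sides of \eqref{eq:lin} have continuous paths in
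  $Z^*$, so almost surely they coincide at all times.
\end{proof}


\section{Proof of the main result}
\label{sec:pf}
We take a weak limit of the Yosida approximations, show that it is a
solution, and finally compare two solutions.
\smallskip\par\noindent
\textsc{Step 1.} By \S\ref{ssec:Lip} with $F=A+\beta_\lambda$, for
each $\lambda>0$ there is $X_\lambda\in\bS^2\cap\bL^2(V)$ such that,
setting $\xi_\lambda:=\beta_\lambda(X_\lambda)$ and
$G_\lambda:=B(\cdot,X_\lambda)$,
\begin{gather}
  \label{eq:reg}
  X_\lambda+\int_0^\cdot(AX_\lambda+\xi_\lambda)\,ds
  =X_0+G_\lambda\cdot W,\\
  \label{eq:enreg}
  \E\norm{X_\lambda(t)}^2
  +2\E\int_0^t\ip{AX_\lambda+\xi_\lambda}{X_\lambda}\,ds
  =\E\norm{X_0}^2+\E\int_0^t\norm{G_\lambda}_{\cL^2}^2\,ds.
\end{gather}
Since $A$ is coercive, $\xi_\lambda X_\lambda\geq0$, and $B$ grows
linearly, Gronwall's lemma shows that $(X_\lambda)$, $(G_\lambda)$ and
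$(\xi_\lambda X_\lambda)$ are bounded in $\bL^2(V)$, $\bL^2(\cL^2)$
and $L^1(Q)$, respectively. By \eqref{eq:Yos}, $(j^*(\xi_\lambda))$ is
bounded in $L^1(Q)$ as well. In view of \S\ref{ssec:cvx}(a), there is
a sequence $\lambda\to0$, fixed from now on, along which
\[
  X_\lambda\wto X\ \text{ in }\bL^2(V), \qquad
  \xi_\lambda\wto\xi\ \text{ in }\bL^1(L^1), \qquad
  G_\lambda\wto G\ \text{ in }\bL^2(\cL^2),
\]
where $\wto$ denotes weak convergence. Then
$X_\lambda-\lambda\xi_\lambda\wto X$ in $L^1(Q)$, so \eqref{eq:Yos}
and \S\ref{ssec:cvx}(b) give
\begin{equation}
  \label{eq:lsc}
  \int_Q w\bigl(j(X)+j^*(\xi)\bigr)
  \leq\liminf_{\lambda\to0}\int_Q w\,\xi_\lambda X_\lambda
  \qquad\text{whenever } 0\leq w\in L^\infty(Q).
\end{equation}
Taking $w=1$ shows that $j(X)+j^*(\xi)\in L^1(Q)$. The map
\[
  (Y,\zeta,K)\longmapsto Y+\int_0^\cdot(AY+\zeta)\,ds-K\cdot W
\]
is linear and bounded from
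$\bL^2(V)\times\bL^1(L^1)\times\bL^2(\cL^2)$ to $L^1(\Omega_T;Z^*)$,
hence weakly continuous. By \eqref{eq:reg}, the triple $(X,\xi,G)$
therefore satisfies \eqref{eq:lin} with initial value $X_0$.
Proposition~\ref{prop:en} applies, and we take for $X$ its version in
$\bS^2$.
\smallskip\par\noindent
\textsc{Step 2.} We show that $G=B(\cdot,X)$ and $\xi\in\beta(X)$. Let
$w(t):=(T-t)e^{-L_B^2t}$, so that $w>0$ on $[0,T)$, $w(T)=0$ and
$-w'\geq L_B^2w$. On $\bL^2(V)\times\bL^2(\cL^2)$ consider the
continuous quadratic form
\[
  q(u,K):=\E\int_0^T\bigl(2w\ip{Au}{u}-w'\norm{u}^2
  -w\norm{K}_{\cL^2}^2\bigr)\,dt.
\]
Multiply \eqref{eq:enreg}, and \eqref{eq:en} for $X$, by $-w'(t)$ and
integrate over $[0,T]$. Since $\int_s^T(-w')\,dt=w(s)$, Fubini's
theorem gives
\begin{equation}
  \label{eq:bal}
  q(X_\lambda,G_\lambda)+2\int_Q w\,\xi_\lambda X_\lambda
  =T\E\norm{X_0}^2
  =q(X,G)+2\int_Q w\,\xi X.
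\end{equation}
The function $\ell(u,K):=q(u,K)-q(u-X,K-B(\cdot,X))$ is affine and
continuous, hence weakly continuous. Moreover,
$q(X_\lambda-X,G_\lambda-B(\cdot,X))\geq0$, because $A$ is positive,
$\norm{G_\lambda-B(\cdot,X)}_{\cL^2}\leq L_B\norm{X_\lambda-X}$, and
$-w'\geq L_B^2w$. Therefore
\[
  q(X_\lambda,G_\lambda)\geq\ell(X_\lambda,G_\lambda)
  \longrightarrow\ell(X,G)
  =q(X,G)+\E\int_0^T w\norm{G-B(\cdot,X)}_{\cL^2}^2\,dt.
\]
Inserting this and \eqref{eq:lsc} into \eqref{eq:bal}, and cancelling
$q(X,G)$, we obtain
\[
  \E\int_0^T w\norm{G-B(\cdot,X)}_{\cL^2}^2\,dt
  +2\int_Q w\bigl(j(X)+j^*(\xi)-\xi X\bigr)\leq0.
\]
Both integrands are nonnegative, so both vanish almost everywhere.
Thus $G=B(\cdot,X)$ a.e.\ in $\Omega_T$ and, by \eqref{eq:Y},
$\xi\in\beta(X)$ a.e.\ in $Q$. Hence $(X,\xi)$ is a strong solution in
$\cJ$, with $X\in\bS^2$.
\smallskip\par\noindent
\textsc{Step 3.} Let $(X_1,\xi_1)$ and $(X_2,\xi_2)$ be any strong
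solutions in $\cJ$, with initial values
$X_{01},X_{02}\in L^2(\Omega,\cF_0;H)$. Then \eqref{eq:lin} holds with
\[
  Y:=\frac{X_1-X_2}{2},\quad \zeta:=\frac{\xi_1-\xi_2}{2},\quad
  G:=\frac{B(\cdot,X_1)-B(\cdot,X_2)}{2},\quad
  Y_0:=\frac{X_{01}-X_{02}}{2}.
\]
As $j$ and $j^*$ are even and convex,
\[
  j(Y)+j^*(\zeta)\leq
  \frac12\bigl(j(X_1)+j(X_2)+j^*(\xi_1)+j^*(\xi_2)\bigr)\in L^1(Q),
\]
so Proposition~\ref{prop:en} applies. The process $Y$ is
indistinguishable from its version in $\bS^2$, since both satisfy
\eqref{eq:lin} at all times. Monotonicity of $\beta$ gives
$\zeta Y\geq0$, hence $p\geq C\norm{Y}_V^2$, and we have
$\norm{G}_{\cL^2}\leq L_B\norm{Y}$. By \eqref{eq:en} and Gronwall's
lemma,
\[
  \E\norm{Y(t)}^2+2C\E\int_0^t\norm{Y}_V^2\,ds
  \leq e^{L_B^2t}\E\norm{Y_0}^2 \qquad\forall t\in[0,T].
\]
Since $p^-=0$, \eqref{eq:max} now yields
$\E\sup_{t\leq T}\norm{Y(t)}^2\leq Ne^{L_B^2T}\E\norm{Y_0}^2$.
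Altogether,
\[
  \norm{X_1-X_2}_{\bS^2}^2+\norm{X_1-X_2}_{\bL^2(V)}^2
  \leq\Bigl(N+\frac{1}{2C}\Bigr)e^{L_B^2T}\,\E\norm{X_{01}-X_{02}}^2,
\]
which is the Lipschitz continuity of the solution map. If
$X_{01}=X_{02}$, then $X_1=X_2$, and \eqref{eq:lin} reduces to
$\int_0^t\zeta\,ds=0$ for all $t$, so that $\xi_1=\xi_2$ a.e.\ in $Q$.
This completes the proof of Theorem~\ref{th:main}. \qed


\end{document}
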